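\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mup}{\mu^{[p]}}

\begin{document}

\title{A sharp Payne--Weinberger inequality for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Payne--Weinberger inequality and the fundamental gap theorem are sharp lower bounds for a Hodge Laplacian acting on the $1$-forms of a convex set. We obtain a sharp lower bound in every degree. If a convex domain of $\R^N$ lies in a ball of radius $R$, its first Hodge eigenvalue on $p$-forms is at least the first Dirichlet eigenvalue of the $p$-dimensional ball of radius $R$, and the same holds with any log-concave weight. For $p<N$ the bound is reached only by collapsing, and we quantify the excess in terms of flatness, with the optimal power and a constant independent of $N$. In higher degree there is no reduction by convex partitions. We replace it by a nonlinear choice of gauge, in which minimal submanifolds take over the role of needles. As a by-product, we find the optimal lower bound for the fundamental frequency of a convex, or mean convex, electromagnetic cavity of given circumradius.
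\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Two sharp inequalities govern the bottom of the spectrum of a bounded convex domain $\Om\subset\R^N$ of diameter $D_\Om$. In 1960 Payne and Weinberger \cite{PW} proved that the first nontrivial Neumann eigenvalue is at least $\pi^2/D_\Om^2$; see \cite{Beb,FNT} for higher dimensions and log-concave weights. In 2011 Andrews and Clutterbuck \cite{AC} proved that the Dirichlet fundamental gap $\lambda_2-\lambda_1$ is at least $3\pi^2/D_\Om^2$. Both constants are approached when $\Om$ collapses to a segment. Amato, Bucur and Fragal\`a \cite{ABF} showed that both inequalities are strict for $N\ge2$, and bounded the excess from below by the flatness of $\Om$. In the Neumann case their remainder is $c_N\,a_2^2/D_\Om^4$, where $a_1\ge\dots\ge a_N$ are the semi-axes of the John ellipsoid. Related quantitative results are in \cite{ABF2,WX,BGH}.

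These results belong to degree one of the de Rham complex. Given a continuous function $V$ on $\Om$, set $dm=e^{-V}dx$. Let $d$ be the exterior derivative on $L^2(m)$ forms, with its maximal domain, and let $\delta$ be its Hilbert space adjoint. The first Hodge eigenvalue in degree $p$, with absolute boundary conditions, is
\begin{equation}\label{def:mu}
\mup(\Om,V):=\inf\Big\{\frac{\int_\Om(|d\om|^2+|\delta\om|^2)\,dm}{\int_\Om|\om|^2\,dm}\ :\ \om\ne0\text{ a $p$-form in }\operatorname{dom}d\cap\operatorname{dom}\delta\Big\}.
\end{equation}
We omit $V$ when it vanishes. On a convex domain, $\mu^{[1]}(\Om)$ is the first nontrivial Neumann eigenvalue and $\mu^{[N]}(\Om)$ is the first Dirichlet eigenvalue. If $e^{-V}$ is the square of the first Dirichlet eigenfunction, the first eigenvalue on exact $1$-forms is the fundamental gap. For $1<p<N$ the problem is a system. Its simplest case, $p=2$ and $N=3$, describes the electromagnetic oscillations of a perfectly conducting cavity.

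Much less is known in these intermediate degrees. Guerini and Savo \cite{GS} proved that $\mup(\Om)$ is nondecreasing in $p$ for convex $\Om$, so that $\pi^2/D_\Om^2$ remains a lower bound; see also Pauly \cite{Pauly}, in connection with Maxwell's equations. Guerini \cite{Gue} gave explicit bounds of the form $c(N,p)/D_\Om^2$. The closest work to ours is by Savo \cite{Savo}, who proved that $\mup(\Om)$ is comparable to $a_p^{-2}$, up to constants depending on $N$, and related it to the largest volume of a $p$-dimensional section of $\Om$. His estimates already point to the flat $p$-dimensional ball as the candidate extremal. To our knowledge, however, no sharp lower bound in terms of the size of $\Om$ has been proved for any $1<p<N$. Symmetrization is not available, and in fact the Faber--Krahn inequality fails for Maxwell's equations \cite{KLZ}. Neither is the method of \cite{PW,ABF}: a cut through $\Om$ must satisfy one scalar condition if $p=1$, but infinitely many if $p\ge2$. This leaves two questions.

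\smallskip
\centerline{\it What is the sharp lower bound in degree $p$?}
\smallskip
\centerline{\it Does the excess over this bound control the flatness of the domain?}
\smallskip

We answer both, with size measured by the circumradius. Denote by
$$\Lambda_p:=j_{\frac p2-1,1}^2$$
the first Dirichlet eigenvalue of the unit ball of $\R^p$, where $j_{\nu,i}$ is the $i$-th positive zero of the Bessel function $J_\nu$. Thus $\Lambda_1=\pi^2/4$, $\Lambda_2=5.783\dots$ and $\Lambda_3=\pi^2$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $1\le p\le N$, let $\Om\subset\R^N$ be a bounded open convex set, and let $V:\Om\to\R$ be convex. If $\Om$ is contained in a ball of radius $R$, then
\begin{equation}\label{f:main}
\mup(\Om,V)\ge\frac{\Lambda_p}{R^2}.
\end{equation}
More generally, if $\Om$ lies within distance $R$ of an affine subspace of dimension $h<p$, then $\mup(\Om,V)\ge\Lambda_{p-h}/R^2$. The constants are optimal for all $N$, $p$ and $h$, already for $V=0$.
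\end{theorem}

For $p<N$ the inequality \eqref{f:main} is always strict. The excess controls the mean square distance from a $p$-dimensional plane.

\begin{theorem}\label{t:quant}
For every $p\ge1$ there is $c_p>0$, depending only on $p$, with the following property. Let $N>p$, let $\Om\subset\R^N$ be an open convex set contained in a ball of radius $R$, and let $V:\Om\to\R$ be convex. If $v_1\ge\dots\ge v_N$ are the eigenvalues of the covariance matrix of the probability measure $m/m(\Om)$, then
\begin{equation}\label{f:quant}
\mup(\Om,V)\ge\frac{\Lambda_p}{R^2}+c_p\,\frac{v_{p+1}+\dots+v_N}{R^4}.
\end{equation}
\end{theorem}

Theorem \ref{t:main} follows from a comparison principle which reduces the Hodge system to a scalar differential inequality, and which needs less than convexity. For a symmetric matrix $A$, let $\Sigma_p(A)$ be the sum of its $p$ smallest eigenvalues. We call $(\Om,V)$ a {\it smooth $p$-convex pair} if:
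\begin{itemize}
\item[--] $\Om$ is a bounded domain with $C^\infty$ boundary, and any $p$ principal curvatures of $\partial\Om$ have nonnegative sum (this is void for $p=N$, and is mean convexity for $p=N-1$);
\item[--] $V\in C^\infty(\overline\Om)$ and $\Sigma_p(\nabla^2V)\ge0$.
\end{itemize}

\begin{theorem}\label{t:comp}
Let $1\le p\le N$. Assume either that $(\Om,V)$ is a smooth $p$-convex pair, or that $\Om$ is bounded, open and convex and $V:\Om\to\R$ is convex. If $\Lambda>0$ and $\phi\in C^2(\overline\Om)$ satisfy
\begin{equation}\label{f:barrier}
\phi>0\quad\text{and}\quad\Sigma_p(-\nabla^2\phi)\ge\Lambda\phi\qquad\text{on }\overline\Om,
\end{equation}
then $\mup(\Om,V)\ge\Lambda$.
\end{theorem}

The operator in \eqref{f:barrier} is a truncated Laplacian. Principal eigenvalues of such operators were studied by Birindelli, Galise and Ishii \cite{BGI}.

\begin{remark}\label{r:opt}
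For $V=0$, the set $\Om$ is contained in the ellipsoid with semi-axes $(N+1)\sqrt{v_i}$, see \cite[Theorem 4.1]{KLS}. Hence \eqref{f:quant} gives
$$\mup(\Om)\ge\frac{\Lambda_p}{R^2}+\frac{c_p}{(N+1)^2}\,\frac{a_{p+1}^2}{R^4},$$
a counterpart in degree $p$ of \cite[Theorem 2]{ABF}. The remainder in \eqref{f:quant} is optimal in every dimension, up to a factor depending only on $p$; see Remark \ref{r:sharprem}.
\end{remark}

\begin{remark}\label{r:diam}
A centrally symmetric convex set has circumradius $D_\Om/2$. For such sets, \eqref{f:main} is the sharp diameter bound
\begin{equation}\label{f:diam}
\mup(\Om,V)\ge\frac{4\Lambda_p}{D_\Om^2}.
\end{equation}
For general convex sets, Jung's theorem gives \eqref{f:diam} with the extra factor $\frac{N+1}{2N}$. The factor is not needed for $p=1$, by \cite{PW}, or for $p=N$, by the Faber--Krahn and isodiametric inequalities. We have not been able to remove it for $1<p<N$; see Remark \ref{r:collapse} for a partial result. In degree one, our theorems do not improve the diameter bounds of \cite{PW,AC}.
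\end{remark}

{\bf Outline of the proof.} Let $\sigma$ be a closed eigenform. Among all solutions $\om$ of
\begin{equation}\label{f:gauge}
\delta\om=\delta\sigma,
\end{equation}
the form $\sigma$ has the least $L^2$ norm. So it is enough to find {\it one} solution with $\Lambda\|\om\|^2\le\|\delta\om\|^2$, and we are free to choose it.

\medskip
{\it I. A sharp $p$-dimensional lower bound.} We extend the first eigenfunction of the $p$-dimensional ball radially to $\R^N$. The extension is a supersolution on every affine $p$-plane, with a surplus comparable to the squared distance of the plane from the origin. This is the computation behind the theorem of Cheng, Li and Yau \cite{CLY} on the Dirichlet eigenvalue of minimal submanifolds of a ball; see also \cite{BM}.

\medskip
{\it II. A nonlinear gauge.} The guiding idea is to choose the solution of \eqref{f:gauge} of least $L^1$ norm. Formally it is $\om=\rho\,\theta$, with $\rho\ge0$ and $\theta$ closed of unit length. Thus $\theta$ is a calibration, and its leaves, when they exist, are minimal submanifolds. For $p=1$ they are the needles of $L^1$ optimal transport, which Klartag \cite{Kl} and Cavalletti--Mondino \cite{CM} used in place of convex partitions. For $p\ge2$ leaves need not exist, and we never use them. We extract instead two integral relations. One expresses minimality, and the other replaces the log-concavity of needles. We prove them, up to an arbitrarily small error, for a regularized problem.

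The regularization is modelled on the power approximation of Evans and Gangbo \cite{EG}. For forms, such approximations belong to nonlinear Hodge theory \cite{SS}, and their relation with calibrations is studied in \cite{DU,Backus}. The $H^1$ bound we use is akin to the estimates of Cianchi and Maz'ya \cite{CiMa}, and the first relation comes from the stress-energy identity for forms, used for instance in \cite{DX}. The new point is that in this gauge the Bochner formula and the stress-energy identity can be combined with no loss in the constant.

\medskip
{\it III. The excess.} The argument leaves several nonnegative remainders. We deduce from them that an almost extremal eigenform is close to the Bessel profile times a constant form, and that its exterior product with the position vector is small. Log-concavity then forces $m$ to concentrate near a $p$-plane.

\medskip
Section \ref{s:model} contains the $p$-dimensional computation, and Section \ref{s:gauge} the construction of the gauge. Theorems \ref{t:comp} and \ref{t:main} are proved in Section \ref{s:comp}, and Theorem \ref{t:quant} in Section \ref{s:excess}. Section \ref{s:maxwell} deals with Maxwell's equations. The Appendix recalls standard facts of Hodge theory and gives the approximation argument for nonsmooth data.

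\section{The sharp $p$-dimensional lower bound}\label{s:model}

We identify vectors with $1$-forms and write $\iota_v$ for contraction with $v$, the adjoint of $v\wedge{}$. For every $p$-form $\om$,
\begin{equation}\label{f:pyth}
|v\wedge\om|^2+|\iota_v\om|^2=|v|^2|\om|^2.
\end{equation}
Let $M(\om)$ be the symmetric matrix defined by $v\cdot M(\om)v=|\iota_v\om|^2$. Then
\begin{equation}\label{f:M}
0\le M(\om)\le|\om|^2I,\qquad\operatorname{tr}M(\om)=p\,|\om|^2.
\end{equation}
Write $A:B=\sum A_{ij}B_{ij}$. By diagonalizing $A$, one sees that $\Sigma_p(A)$ is the minimum of $A:M$ over the symmetric matrices $0\le M\le I$ of trace $p$. The minimum is attained at $M(\om)$, where $\om$ is the exterior product of $p$ orthonormal eigenvectors. Therefore
\begin{equation}\label{f:kyfan}
\Sigma_p(A)=\min_{|\om|=1}A:M(\om).
\end{equation}

Let $\Phi_p(r)$, $0\le r\le1$, be the radial profile of the first Dirichlet eigenfunction of the unit ball of $\R^p$, with $\Phi_p(0)=1$. Let $B_r$ be the open ball of radius $r$ centred at the origin of $\R^N$.

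\begin{lemma}\label{l:bessel}
The function $\phi(x)=\Phi_p(|x|)$ is a smooth function of $|x|^2$ on $\overline B_1$. It is log-concave in $B_1$, where $0<\phi\le1$, and $\Phi_p'<0$ on $(0,1]$. Moreover, there is a continuous function $g>0$ on $[0,1]$, depending only on $p$, such that
\begin{equation}\label{f:bessel}
-\nabla^2\phi(x):M(\om)=\Lambda_p\,\phi(x)|\om|^2+g(|x|)\,|x\wedge\om|^2\qquad\text{for every $p$-form }\om.
\end{equation}
\end{lemma}

\begin{proof}
Set $\nu=\frac p2-1$ and $j=j_{\nu,1}$. For some $c>0$,
$$\Phi_p(r)=c\,r^{-\nu}J_\nu(jr)=\prod_{i\ge1}\Big(1-\frac{j^2r^2}{j_{\nu,i}^2}\Big).$$
This gives smoothness, the bounds and log-concavity. By the recurrence formula for Bessel functions,
$$\frac{\Phi_p'}r=-cj\,r^{-\nu-1}J_{\nu+1}(jr),\qquad g:=\frac1r\Big(\frac{\Phi_p'}r\Big)'=cj^2\,r^{-\nu-2}J_{\nu+2}(jr).$$
Since $j_{\nu,1}$ increases with $\nu$, these functions are respectively negative and positive on $[0,1]$. With $r=|x|$ we have $\nabla^2\phi=\frac{\Phi_p'}rI+g\,x\otimes x$. By \eqref{f:pyth} and \eqref{f:M},
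$$\nabla^2\phi:M(\om)=\Big(p\,\frac{\Phi_p'}r+r^2g\Big)|\om|^2-g\,|x\wedge\om|^2,$$
and the bracket equals $\Phi_p''+\frac{p-1}r\Phi_p'=-\Lambda_p\Phi_p$.
\end{proof}

\begin{lemma}\label{l:cyl}
Let $0\le h<p$ and write $x=(y,z)\in\R^h\times\R^{N-h}$. The function $\phi(x)=\Phi_{p-h}(|z|)$ satisfies $\Sigma_p(-\nabla^2\phi)\ge\Lambda_{p-h}\,\phi$ for $|z|<1$.
\end{lemma}

\begin{proof}
Let $\om$ be a $p$-form with $|\om|=1$. By \eqref{f:M}, the trace of $M(\om)$ over $\R^{N-h}$ is at least $p-h$, and $z\cdot M(\om)z\le|z|^2$. Let $r=|z|$, and let $g$ be the function associated with $\Phi_{p-h}$. Since $\Phi_{p-h}'\le0\le g$,
$$\nabla^2\phi:M(\om)\le(p-h)\frac{\Phi_{p-h}'}r+r^2g=-\Lambda_{p-h}\,\phi.$$
We conclude by \eqref{f:kyfan}.
\end{proof}

\section{A nonlinear gauge in place of Payne--Weinberger partitions}\label{s:gauge}

In this section $(\Om,V)$ is a smooth $p$-convex pair. Integrals are taken over $\Om$ with respect to $m$, and $(\cdot,\cdot)$, $\|\cdot\|$ are the scalar product and norm of $L^2(m)$. The admissible forms in \eqref{def:mu} are those of the space
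$$\HH:=\{\om\text{ a $p$-form of class }H^1(\Om)\ :\ \iota_n\om=0\text{ on }\partial\Om\},$$
where $n$ is the outer normal (Proposition \ref{p:hodge}). Every unit vector is an outer normal at some point of $\partial\Om$, so $\HH$ contains no nonzero constant form. By Rellich's theorem,
\begin{equation}\label{f:poinc}
\|\om\|\le C_{\Om,V}\|\nabla\om\|\qquad\forall\om\in\HH.
\end{equation}

The goal of the section is the following statement.

\begin{proposition}\label{p:gauge}
Let $\sigma$ be a closed eigenform of degree $p$ with eigenvalue $\mu$ and $\|\sigma\|=1$. Set $\beta:=\delta\sigma$, so that $d\beta=\mu\sigma$ and $\|\beta\|^2=\mu$. For every $\eta>0$ there exist $\om\in\HH$ and a $(p-1)$-form $\alpha\in L^2$ with the following properties.
\begin{itemize}
\item[(i)] $\om-\sigma$ is orthogonal to all closed $L^2$ forms. In particular, $\delta\om=\beta$ and $\|\om\|^2=1+\|\om-\sigma\|^2$.
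\item[(ii)] For every vector field $Y\in C^1(\overline\Om;\R^N)$,
\begin{equation}\label{f:minimal}
\Big|\int\nabla Y:M(\om)-(\iota_Y\om,\beta-\alpha)\Big|\le\eta\,\|Y\|_\infty\|\om\|.
\end{equation}
\item[(iii)] For every nonnegative $\chi\in C^1(\overline\Om)$,
\begin{equation}\label{f:concave}
\int\chi\,(|\beta|^2-|\alpha|^2)-(\beta+\alpha,\iota_{\nabla\chi}\om)\ge-\eta\,\|\nabla\chi\|_\infty\|\om\|.
\end{equation}
In particular, $\|\alpha\|\le\|\beta\|$.
\end{itemize}
\end{proposition}

We need two lemmas. The first is the place where $p$-convexity is used.

\begin{lemma}\label{l:two}
Let $\theta\in\HH$ be closed. Let $w=W(x,|\theta|)$ with $W$ bounded, Lipschitz and nonnegative, and assume that $w\theta\in H^1$. Then $w\theta\in\HH$ and, for every $Y\in C^1(\overline\Om;\R^N)$,
\begin{align}
(\delta\theta,\delta(w\theta))&\ge(\nabla\theta,\nabla(w\theta)),\label{f:boch}\\
(\iota_Y\theta,\delta(w\theta))&=\int w\,\big(\langle\nabla_Y\theta,\theta\rangle+\nabla Y:M(\theta)\big).\label{f:stress}
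\end{align}
\end{lemma}

\begin{proof}
The trace of $w\theta$ is a nonnegative multiple of the trace of $\theta$, so $w\theta\in\HH$. Apply the Reilly formula \eqref{f:reilly} to $\theta$ and $w\theta$. The two terms of order zero have integrands $w\,\nabla^2V:M(\theta)$ and $w\,\mathrm{II}:M(\theta)$. They are nonnegative by \eqref{f:kyfan}, used in $\R^N$ and in the tangent space of $\partial\Om$ respectively. (If $p=N$, the trace of $\theta$ vanishes.) Since $d\theta=0$, this gives \eqref{f:boch}.

By Cartan's formula, $d(\iota_Y\theta)=\nabla_Y\theta+\sum_{i,l}\partial_iY_l\;e_i\wedge\iota_{e_l}\theta$. Taking the scalar product with $w\theta$ gives \eqref{f:stress}.
\end{proof}

For $q\ge1$ and $s\in(0,1)$, consider the truncated power
$$\varrho(t):=\min\{\max\{t^q,s\},1/s\},\qquad t\ge0.$$
Given $\theta\in\HH$, we write
$$t=|\theta|,\qquad\rho=\varrho(t),\qquad\kappa=q\,\mathbf 1_{\{s<t^q<1/s\}}.$$
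By the chain rule for Sobolev functions, almost everywhere
\begin{equation}\label{f:chain}
\langle\partial_i\theta,\theta\rangle=t\,\partial_it,\qquad|\nabla t|\le|\nabla\theta|,\qquad t\,\nabla\rho=\kappa\rho\,\nabla t.
\end{equation}
In particular, $\rho\theta$ and $\rho^2\theta$ belong to $\HH$.

\begin{lemma}\label{l:exist}
Let $\sigma$ be as in Proposition \ref{p:gauge}. For all $q$ and $s$ there is a closed form $\theta\in\HH$ such that $\varrho(|\theta|)\theta-\sigma$ is orthogonal to all closed $L^2$ forms.
\end{lemma}

\begin{proof}
By Proposition \ref{p:hodge}, the closed $L^2$ forms of degree $p$ have an orthonormal basis of smooth eigenforms $\sigma_1=\sigma,\sigma_2,\dots$. Let $X_l$ be the span of the first $l$ of them. It is invariant under $d\delta$. Set $\Psi(t)=\int_0^t\varrho(r)\,r\,dr$. As $\Psi(t)\ge st^2/2$, the functional $\int\Psi(|\theta|)-(\sigma,\theta)$ has a minimizer $\theta_l$ on $X_l$. With $\rho_l=\varrho(|\theta_l|)$,
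\begin{equation}\label{f:galerkin}
(\rho_l\theta_l,\zeta)=(\sigma,\zeta)\qquad\forall\zeta\in X_l.
\end{equation}
The choice $\zeta=\theta_l$ gives $\|\theta_l\|\le1/s$. Now choose $\zeta=d\delta\theta_l$. By \eqref{f:chain} and \eqref{f:boch},
$$s\|\nabla\theta_l\|^2\le(\nabla\theta_l,\nabla(\rho_l\theta_l))\le(\delta\theta_l,\delta(\rho_l\theta_l))=(d\delta\theta_l,\sigma)=\mu\,(\theta_l,\sigma)\le\frac\mu s.$$
Hence a subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a closed form $\theta\in\HH$. The map $\theta\mapsto\varrho(|\theta|)\theta$ is globally Lipschitz, so we can pass to the limit in \eqref{f:galerkin}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gauge}]
Fix $q\ge1$ with $\mu/q\le\eta^2$. The parameter $s$ will be chosen in Step 2. With $\theta$ given by Lemma \ref{l:exist}, set
$$\om:=\rho\,\theta,\qquad\alpha:=\iota_{\nabla\rho}\theta.$$
Then (i) holds, and $\alpha\in L^2$ by \eqref{f:chain}. The product rule $\delta(w\zeta)=w\,\delta\zeta-\iota_{\nabla w}\zeta$ and the equation $\delta\om=\beta$ give
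\begin{equation}\label{f:pm}
\rho\,\delta\theta=\beta+\alpha,\qquad\delta(\rho^2\theta)=\rho\,(\beta-\alpha).
\end{equation}

{\it Step 1: the two relations.} By \eqref{f:stress} with $w=\rho^2$, together with \eqref{f:chain} and \eqref{f:pm},
\begin{equation}\label{f:rel1}
(\iota_Y\om,\beta-\alpha)=\int\nabla Y:M(\om)+\int\rho^2t\;Y\cdot\nabla t.
\end{equation}
In the same way, \eqref{f:boch} with $w=\chi\rho^2$ gives
\begin{multline}\label{f:rel2}
\int\chi\,(|\beta|^2-|\alpha|^2)-(\beta+\alpha,\iota_{\nabla\chi}\om)\\
\ge\int\chi\rho^2\big(|\nabla\theta|^2+2\kappa|\nabla t|^2\big)+\int\rho^2t\;\nabla\chi\cdot\nabla t.
\end{multline}
Thus (ii) and (iii) follow once we show that, for small $s$,
\begin{equation}\label{f:error}
\int\rho^2t\,|\nabla t|\le\eta\,\|\om\|.
\end{equation}

{\it Step 2: the error term.} For $\chi=1$, inequality \eqref{f:rel2} yields
\begin{equation}\label{f:energy}
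\int\rho^2\big(|\nabla\theta|^2+2\kappa|\nabla t|^2\big)\le\mu.
\end{equation}
By \eqref{f:chain} we have $|\nabla\om|^2=\rho^2\big(|\nabla\theta|^2+(2\kappa+\kappa^2)|\nabla t|^2\big)$, so $\|\nabla\om\|^2\le(1+q/2)\mu$. This bound does not depend on $s$. By \eqref{f:poinc} and Rellich's theorem, the forms $\om$ obtained as $s$ varies are precompact in $L^2$. Hence the functions $|\om|^2$ are uniformly integrable.

On the set $\{\kappa=0\}$, either $t<1$ and $|\om|=st\le s$, or $t>1$ and $|\om|=t/s\ge1/s$. Consequently $\int_{\{\kappa=0\}}|\om|^2\to0$ as $s\to0$. We fix $s$ so that this integral is at most $1/(2q)$. Since $\|\om\|\ge1$,
$$\int\frac{|\om|^2}{1+2\kappa}\le\frac{\|\om\|^2}{2q}+\frac1{2q}\le\frac{\|\om\|^2}q.$$
Finally, by the Cauchy--Schwarz inequality and \eqref{f:energy},
$$\int\rho^2t\,|\nabla t|\le\Big(\int(1+2\kappa)\rho^2|\nabla t|^2\Big)^{1/2}\Big(\int\frac{|\om|^2}{1+2\kappa}\Big)^{1/2}\le\sqrt{\frac\mu q}\,\|\om\|,$$
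which proves \eqref{f:error}.
\end{proof}

\section{The comparison principle and the sharp inequality}\label{s:comp}

We insert a logarithmic gradient in Proposition \ref{p:gauge}, as in Barta's inequality. We keep the remainders for later use.

\begin{proposition}\label{p:master}
In the setting of Proposition \ref{p:gauge}, let $\phi\in C^2(\overline\Om)$ be positive on $\overline\Om$, and set $Y=-\nabla\phi/\phi$. Then
\begin{multline}\label{f:master}
\int\frac{-\nabla^2\phi:M(\om)}\phi+\frac12\|\beta-\iota_Y\om\|^2+\frac12\|\alpha+\iota_Y\om\|^2+\frac12\big(\|\beta\|^2-\|\alpha\|^2\big)\\
\le\mu+\eta\,\|Y\|_\infty\|\om\|,
\end{multline}
and the last three terms on the left are nonnegative.
\end{proposition}

\begin{proof}
Since $\nabla Y=-\nabla^2\phi/\phi+Y\otimes Y$,
$$\int\nabla Y:M(\om)=\int\frac{-\nabla^2\phi:M(\om)}\phi+\|\iota_Y\om\|^2.$$
On the other hand, expanding the squares shows that
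$$(\iota_Y\om,\beta-\alpha)=\|\iota_Y\om\|^2+\frac12\big(\|\beta\|^2+\|\alpha\|^2\big)-\frac12\|\beta-\iota_Y\om\|^2-\frac12\|\alpha+\iota_Y\om\|^2.$$
It remains to use \eqref{f:minimal} and $\|\alpha\|^2\le\|\beta\|^2=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
By Proposition \ref{p:approx}, it is enough to consider a smooth $p$-convex pair. Let $\sigma$ be a normalized eigenform for $\mu=\mup(\Om,V)$.

Suppose first that $\sigma$ is closed. By \eqref{f:master}, \eqref{f:kyfan} and \eqref{f:barrier},
$$\Lambda\|\om\|^2\le\mu+\eta\,\|Y\|_\infty\|\om\|.$$
As $\|\om\|\ge1$, we get $\Lambda\le\mu+\eta\|Y\|_\infty$, and we let $\eta\to0$.

If $\sigma$ is not closed, then $d\sigma$ is a closed eigenform of degree $p+1$ with the same eigenvalue. Observe that $\Sigma_p(A)\ge0$ implies $\Sigma_{p+1}(A)\ge\Sigma_p(A)$. Hence the pair is $(p+1)$-convex, and \eqref{f:barrier} holds in degree $p+1$. The first case, applied to $d\sigma/\|d\sigma\|$, gives $\mu\ge\Lambda$.
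\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The ball is the case $h=0$. We may assume that $|z|\le R$ on $\overline\Om$, in the notation of Lemma \ref{l:cyl}. For $R'>R$, the function $\phi=\Phi_{p-h}(|z|/R')$ satisfies \eqref{f:barrier} with $\Lambda=\Lambda_{p-h}/R'^2$. The inequality follows from Theorem \ref{t:comp} by letting $R'\to R$.

To prove optimality, let $K\subset\R^p$ and $K'\subset\R^{N-p}$ be bounded open convex sets, and let $u\in C_c^\infty(K)$. On $K\times K'$, the form $u\,dx_1\wedge\dots\wedge dx_p$ is closed and has zero normal component, and its codifferential has length $|\nabla u|$. Hence
\begin{equation}\label{f:product}
\mup(K\times K')\le\lambda_1(K),
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue. Take for $K$ the product of $(-L,L)^h$ with the unit ball of $\R^{p-h}$, and for $K'$ a ball of radius $\e$. We may then take $R^2=1+\e^2$, while $\lambda_1(K)=\Lambda_{p-h}+h\pi^2/(4L^2)$. Let $\e\to0$ and $L\to\infty$.
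\end{proof}

Other choices of $\phi$ give further information.

\begin{remark}\label{r:ellipsoid}
Suppose that $\Om$ and $V$ are convex and that $\Om$ lies in an ellipsoid with semi-axes $b_1\ge\dots\ge b_N$. Then
$$\mup(\Om,V)\ge\frac{\pi^2}4\Big(\frac1{b_1^2}+\dots+\frac1{b_p^2}\Big).$$
This is a version of the lower bound of \cite{Savo} with a constant independent of $N$. Indeed, after enlarging the ellipsoid slightly, write it as $\{|Ax|<1\}$ with $A$ positive definite. By Lemma \ref{l:bessel} in degree one, $\phi(x)=\cos(\frac\pi2|Ax|)$ satisfies $-\nabla^2\phi\ge\frac{\pi^2}4\phi\,A^2$, and Theorem \ref{t:comp} applies.
\end{remark}

\begin{remark}\label{r:collapse}
No symmetry is needed for \eqref{f:diam} in the collapsing limit. Let $\Om_l$ be convex sets converging in Hausdorff distance to a compact set $K\subset\R^p\times\{0\}$ of diameter $D>0$. Let $U$ be a bounded open convex neighbourhood of $K$ in $\R^p$, with positive first Dirichlet eigenfunction $u$. Set $\phi(x',x'')=u(x')-C|x''|^2$, with $2C>\max_K|\nabla^2u|$. Near $K$ we have $\phi>0$ and $\Sigma_p(-\nabla^2\phi)=-\Delta u\ge\lambda_1(U)\phi$. Hence $\mup(\Om_l)\ge\lambda_1(U)$ for large $l$. Letting $U$ shrink to $K$, the Faber--Krahn and isodiametric inequalities give $\liminf_l\mup(\Om_l)\ge4\Lambda_p/D^2$.
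\end{remark}

\section{Rigidity and estimate of the excess}\label{s:excess}

In this section $\phi(x)=\Phi_p(|x|)$. Positive constants $c$, $C$, $\e_0$, and the constants implied by $O(\cdot)$, depend only on $p$. We regard $m$ as a measure on $\R^N$ concentrated on $\Om$. The following proposition describes almost extremal eigenforms.

\begin{proposition}\label{p:near}
Let $\Om$ and $V$ be smooth and convex, with $\overline\Om\subset B_1$. Let $\sigma$ be a normalized eigenform for $\mu=\mup(\Om,V)$. If $\mu\le\Lambda_p+\e$ for some $\e\in(0,\e_0)$, then
\begin{equation}\label{f:near}
\int|x\wedge\sigma|^2\le C\e,\qquad\int\phi^4\Big|\nabla\frac\sigma\phi\Big|^2\le C\e,\qquad\int_{B_{1/4}}|\sigma|^2\ge c.
\end{equation}
\end{proposition}

We first deduce Theorem \ref{t:quant}. We use three known properties of a finite log-concave measure $\nu$ concentrated on $B_1$.
\begin{itemize}
\item[(a)] The weighted Payne--Weinberger inequality \cite{FNT}: $\int|f-\bar f|^2d\nu\le\frac4{\pi^2}\int|\nabla f|^2d\nu$, where $\bar f$ is the $\nu$-mean of $f$.
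\item[(b)] The function $r\mapsto\nu(B_r)$ is log-concave, by the Pr\'ekopa--Leindler inequality.
\item[(c)] The Carbery--Wright inequality \cite[Theorem 8]{CW}: if $\nu$ is a probability measure and $Q\ge0$ is a polynomial of degree at most two, then $\nu(\{Q\le t\})^2\int Q\,d\nu\le C_0\,t$ for all $t>0$, with an absolute constant $C_0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:quant}]
By scaling and Proposition \ref{p:approx}, we may assume that $R=1$, that $\Om$ and $V$ are smooth, and that $\overline\Om\subset B_1$. Adding a constant to $V$, we assume that $m(\Om)=1$. It suffices to prove that
$$v_{p+1}+\dots+v_N\le C\e$$
whenever $\e>0$ and $\mup(\Om,V)\le\Lambda_p+\e$. Since $\sum v_i\le1$, we may assume that $\e$ is small, and use Proposition \ref{p:near}.

Set $\tau=\sigma/\phi$. The measure $\phi^4m$ is log-concave, and $c\le\phi\le1$ on $B_{1/2}$. Applying (a) to each component of $\tau$, we find a constant $p$-form $\tau_0$ such that
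$$\int_{B_{1/2}}|\tau-\tau_0|^2\le C\e.$$
For small $\e$, this estimate, \eqref{f:near} and $\|\sigma\|=1$ give
\begin{equation}\label{f:tau0}
c\le|\tau_0|^2m(B_{1/4})\le|\tau_0|^2m(B_{1/2})\le C,\qquad\int_{B_{1/2}}|x\wedge\tau_0|^2\le C\e.
\end{equation}
By (b), $m(B_{1/2})^3\ge m(B_{1/4})^2\,m(B_1)=m(B_{1/4})^2$. By \eqref{f:tau0} the masses of $B_{1/4}$ and $B_{1/2}$ are comparable, so $m(B_{1/2})\ge c$.

Let $\xi=\tau_0/|\tau_0|$ and $Q(x)=|x\wedge\xi|^2$. By \eqref{f:tau0}, the $m$-average of $Q$ over $B_{1/2}$ is at most $C\e$. Hence $m(\{Q\le2C\e\})\ge\frac12m(B_{1/2})\ge c$, and (c) yields $\int Q\le C\e$.

By \eqref{f:pyth}, $Q(x)=x\cdot Ax$ with $A=I-M(\xi)$. By \eqref{f:M}, $0\le A\le I$ and $\operatorname{tr}A=N-p$. Therefore
$$C\e\ge\int Q\ge\operatorname{Cov}(m):A\ge\Sigma_{N-p}(\operatorname{Cov}(m))=v_{p+1}+\dots+v_N.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:near}]
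By Theorem \ref{t:main}, $\mu=\Lambda_p+O(\e)$. We take $\e_0<\min\{1,\Lambda_{p+1}-\Lambda_p\}$. Then $\sigma$ is closed, since otherwise $d\sigma$ would contradict Theorem \ref{t:main} in degree $p+1$. Let $\om$, $\alpha$, $\beta$ be as in Proposition \ref{p:gauge}, with $\eta$ so small that $\eta\,(1+\|\nabla\phi/\phi\|_{L^\infty(\Om)})\le\e$. For $\zeta\in\{\sigma,\om\}$, set
$$k_\zeta:=\iota_{\nabla\phi}\zeta,\qquad\ell_\zeta:=\phi\beta+k_\zeta,\qquad\ell':=\phi\alpha-k_\om,$$
so that
\begin{equation}\label{f:sumdiff}
\phi(\beta+\alpha)=\ell_\om+\ell',\qquad\phi(\beta-\alpha)=\ell_\om-\ell'-2k_\om.
\end{equation}

{\it Step 1: small quantities.} Insert \eqref{f:bessel} in \eqref{f:master}. Since $\phi\le1$ and $g\ge c$,
$$\Lambda_p\|\om\|^2+c\|x\wedge\om\|^2+\frac12\big(\|\ell_\om\|^2+\|\ell'\|^2+\|\beta\|^2-\|\alpha\|^2\big)\le\Lambda_p+\e+\e\|\om\|.$$
In particular $\|\om\|\le2$. Recall that $\|\om\|^2=1+\|\om-\sigma\|^2$. Using the triangle inequality to pass from $\om$ to $\sigma$, we obtain for both choices of $\zeta$
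\begin{equation}\label{f:small}
\|\om-\sigma\|^2+\|x\wedge\zeta\|^2+\|\ell_\zeta\|^2+\|\ell'\|^2+\big(\|\beta\|^2-\|\alpha\|^2\big)\le C\e.
\end{equation}
This contains the first estimate in \eqref{f:near}.

\smallskip
{\it Step 2: comparison of quadratic expressions.} Let $F$ be either $\phi^2$ or $|\nabla\phi|^2$. It is a smooth function of $|x|^2$, so $\|d(F\sigma)\|=\|\nabla F\wedge\sigma\|\le C\sqrt\e$. By Proposition \ref{p:hodge}(iv), $F\sigma$ lies within distance $C\sqrt\e$ of a closed form. Since $\om-\sigma$ is orthogonal to closed forms, \eqref{f:small} gives $(\om-\sigma,F\sigma)=O(\e)$. Hence $\int F|\om|^2$, $\int F\langle\om,\sigma\rangle$ and $\int F|\sigma|^2$ agree up to $O(\e)$. Define
$$H:=\int\phi^2|\sigma|^2,\qquad G:=\int|\nabla\phi|^2|\sigma|^2,\qquad\mathcal E:=3G-\Lambda_pH.$$
By \eqref{f:pyth}, \eqref{f:bessel} and \eqref{f:small}, for both choices of $\zeta$,
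\begin{equation}\label{f:kG}
\|k_\zeta\|^2=G+O(\e),\qquad\int\nabla(\phi\nabla\phi):M(\zeta)=G-\Lambda_pH+O(\e).
\end{equation}
Testing $d\beta=\mu\sigma$ with $\phi^2\zeta$, and using $\delta\zeta=\beta$, we find
$$\mu\,(\sigma,\phi^2\zeta)=(\phi\beta,\phi\beta-2k_\zeta)=(\ell_\zeta-k_\zeta,\ell_\zeta-3k_\zeta).$$
Therefore
\begin{equation}\label{f:lk}
(\ell_\zeta,k_\zeta)=\tfrac14\mathcal E+O(\e).
\end{equation}

{\it Step 3: $\mathcal E\le C\e$.} Apply \eqref{f:minimal} with $Y=\phi\nabla\phi$. By \eqref{f:sumdiff} and \eqref{f:kG},
$$G-\Lambda_pH=(k_\om,\ell_\om-\ell')-2G+O(\e),$$
that is, $(k_\om,\ell_\om-\ell')=\mathcal E+O(\e)$. Together with \eqref{f:lk}, this gives
\begin{equation}\label{f:minushalf}
(k_\om,\ell_\om+\ell')=-\tfrac12\mathcal E+O(\e).
\end{equation}
Next apply \eqref{f:concave} with $\chi=1-\phi^2$. By \eqref{f:sumdiff}, it becomes
$$\|\beta\|^2-\|\alpha\|^2-\|\ell_\om\|^2+\|\ell'\|^2+4(k_\om,\ell_\om+\ell')\ge-C\e.$$
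By \eqref{f:small} and \eqref{f:minushalf}, we conclude that $\mathcal E\le C\e$.

\smallskip
{\it Step 4: the gradient estimate.} Set $P:=\int\phi\,\langle\nabla_{\nabla\phi}\sigma,\sigma\rangle$. By \eqref{f:stress} with $\theta=\sigma$, $w=1$ and $Y=\phi\nabla\phi$, and by \eqref{f:kG} and \eqref{f:lk},
$$P+G-\Lambda_pH+O(\e)=(k_\sigma,\ell_\sigma-k_\sigma)=\tfrac14\mathcal E-G+O(\e).$$
Hence $P=G-\frac34\mathcal E+O(\e)$. By \eqref{f:boch} with $\theta=\sigma$ and $w=\phi^2$, we have $\mu H\ge\|\phi\nabla\sigma\|^2+2P$. It follows that
$$\int\phi^4\Big|\nabla\frac\sigma\phi\Big|^2=\|\phi\nabla\sigma\|^2-2P+G\le\mu H-4P+G=2\mathcal E+O(\e)\le C\e.$$

{\it Step 5: mass near the centre.} Let $r=|x|$ and $f=e^{-8pr^2}$. Apply \eqref{f:minimal} with $Y=f\phi\,x$. By \eqref{f:pyth}, \eqref{f:sumdiff} and \eqref{f:small},
\begin{align*}
\int\nabla Y:M(\om)&=\int f\big(p(1-16r^2)\Phi_p+r\Phi_p'\big)|\om|^2+O(\e),\\
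(\iota_Y\om,\beta-\alpha)&=-2\int f\,r\Phi_p'\,|\om|^2+O(\sqrt\e).
\end{align*}
Subtracting, and replacing $\om$ by $\sigma$, we get
$$\int f\big(p(1-16r^2)\Phi_p+3r\Phi_p'\big)|\sigma|^2=O(\sqrt\e).$$
The coefficient of $|\sigma|^2$ is at most $p$ on $[0,\frac14]$ and, by Lemma \ref{l:bessel}, at most $-c$ on $[\frac14,1]$. Since $\|\sigma\|=1$, the last estimate in \eqref{f:near} follows if $\e_0$ is small enough.
\end{proof}

\begin{remark}\label{r:sharprem}
Let $\Om$ be the product of the unit ball of $\R^p$ and the ball of small radius $\e$ in $\R^{N-p}$, with $V=0$. Then $R^2=1+\e^2$ and $v_{p+1}+\dots+v_N=\frac{N-p}{N-p+2}\,\e^2\ge\e^2/3$. By \eqref{f:product},
$$\mup(\Om)-\frac{\Lambda_p}{R^2}\le\Lambda_p\e^2\le3\Lambda_p\,(v_{p+1}+\dots+v_N).$$
So \eqref{f:quant} can be reversed on this family, with a constant independent of $N$.
\end{remark}

\section{The Maxwell gap}\label{s:maxwell}

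The square of the fundamental frequency of a perfectly conducting cavity $\Om\subset\R^3$ is
$$\lambda_{\rm M}(\Om):=\inf\Big\{\frac{\int_\Om|\operatorname{curl}E|^2dx}{\int_\Om|E|^2dx}\ :\ E\ne0,\ \operatorname{div}E=0\text{ in }\Om,\ E\times n=0\text{ on }\partial\Om\Big\}.$$
For convex cavities, the results of \cite{GS,Pauly} give $D_\Om^2\lambda_{\rm M}(\Om)\ge\pi^2=9.86\dots$.

\begin{corollary}\label{c:maxwell}
Let $\Om\subset\R^3$ be a bounded domain which is either convex, or smooth and mean convex.
\begin{itemize}
\item[(i)] If $\Om$ lies in a ball of radius $R$, then $\lambda_{\rm M}(\Om)\ge j_{0,1}^2/R^2$. If it lies in a circular cylinder of radius $R$, then $\lambda_{\rm M}(\Om)\ge\pi^2/(4R^2)$. Both constants are optimal.
\item[(ii)] If $\Om$ is convex, has width $w_\Om$ and lies in a ball of radius $R$, then, for an absolute constant $c>0$,
$$\lambda_{\rm M}(\Om)\ge\frac{j_{0,1}^2}{R^2}+c\,\frac{w_\Om^2}{R^4}.$$
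\item[(iii)] We have $D_\Om^2\lambda_{\rm M}(\Om)\ge\frac83j_{0,1}^2=15.42\dots$. Among centrally symmetric convex cavities, the infimum of $D_\Om^2\lambda_{\rm M}(\Om)$ is $4j_{0,1}^2=23.13\dots$, and it is not attained.
\end{itemize}
\end{corollary}

\begin{proof}
Associate with $E$ the $2$-form $\om=\iota_E(dx_1\wedge dx_2\wedge dx_3)$. Then $|\om|=|E|$, $|d\om|=|\operatorname{div}E|$ and $|\delta\om|=|\operatorname{curl}E|$. The condition $E\times n=0$ becomes $\iota_n\om=0$. Thus $\lambda_{\rm M}(\Om)\ge\mu^{[2]}(\Om)$, and the bounds in (i) follow from Theorem \ref{t:comp} and Lemma \ref{l:cyl}. They are optimal because the test form in \eqref{f:product} corresponds to the divergence-free field $E=u(x_1,x_2)e_3$. Statement (ii) follows from Theorem \ref{t:quant}, since $w_\Om\le8\sqrt{v_3}$ by Remark \ref{r:opt}. For (iii), the circumradius satisfies $R^2\le\frac38D_\Om^2$ by Jung's theorem, and $R=D_\Om/2$ in the symmetric case. The thin cylinders which prove optimality in (i) are centrally symmetric.
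\end{proof}

\section{Appendix}

We recall the facts on the absolute boundary value problem used above. We refer to \cite{Schwarz} for Hodge theory on manifolds with boundary, to \cite{RS} for the Reilly formula for forms, and to \cite{JTY} for its weighted version on $p$-convex domains. We write $M(\theta,\gamma)_{il}=\langle\iota_{e_i}\theta,\iota_{e_l}\gamma\rangle$, and denote by $\mathrm{II}$ the second fundamental form of $\partial\Om$, positive on spheres.

\begin{proposition}\label{p:hodge}
Let $(\Om,V)$ be a smooth $p$-convex pair, and set $\mu=\mup(\Om,V)$.
\begin{itemize}
\item[(i)] In degree $p$, $\operatorname{dom}d\cap\operatorname{dom}\delta=\HH$, and $\delta\om=-\sum_i\iota_{e_i}\partial_i\om+\iota_{\nabla V}\om$ on $\HH$. The operator $d\delta+\delta d$ has compact resolvent, and its eigenforms are smooth up to the boundary. If $\sigma$ is an eigenform, then $d\sigma$ is zero or an eigenform with the same eigenvalue.
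\item[(ii)] For all $\theta,\gamma\in\HH$,
\begin{multline}\label{f:reilly}
(d\theta,d\gamma)+(\delta\theta,\delta\gamma)=(\nabla\theta,\nabla\gamma)+\int_\Om\nabla^2V:M(\theta,\gamma)\,dm\\
+\int_{\partial\Om}\mathrm{II}:M(\theta,\gamma)\,e^{-V}dS.
\end{multline}
\item[(iii)] $\mu>0$, and the closed $L^2$ forms of degree $p$ have an orthonormal basis of eigenforms.
\item[(iv)] Every closed $L^2$ form $\om$ of degree $p$ can be written as $d\psi$, with $\mu\|\psi\|^2\le\|\om\|^2$. Every $p$-form $\om\in\operatorname{dom}d$ lies within distance $\mu^{-1/2}\|d\om\|$ of a closed form.
\end{itemize}
\end{proposition}

\begin{proof}
Statements (i) and (ii) are the classical results just cited, and hold on every smooth bounded domain. By (ii), $p$-convexity and \eqref{f:poinc}, we have $\mu>0$. An eigenform $\sigma$ with eigenvalue $\lambda$ splits, within its eigenspace, as $\lambda^{-1}d\delta\sigma+\lambda^{-1}\delta d\sigma$. The first term is closed and the second is orthogonal to closed forms, which gives (iii).

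For (iv), expand $\om=\sum c_i\sigma_i$ in closed eigenforms with eigenvalues $\lambda_i$, and take $\psi=\sum c_i\lambda_i^{-1}\delta\sigma_i$. If $\om\in\operatorname{dom}d$, its component orthogonal to closed forms lies in $\operatorname{dom}d\cap\ker\delta$, and we insert it in \eqref{def:mu}.
\end{proof}

\begin{proposition}\label{p:approx}
Let $\Om$ be bounded, open and convex, and let $V:\Om\to\R$ be convex. There are smooth convex domains $\Om_l\Subset\Om$ increasing to $\Om$, and convex functions $V_l\in C^\infty(\overline\Om_l)$, such that the covariance matrices of the associated probability measures converge to that of $m/m(\Om)$, and
$$\mup(\Om,V)\ge\limsup_{l\to\infty}\mup(\Om_l,V_l).$$
\end{proposition}

\begin{proof}
Take any exhaustion of $\Om$ by smooth convex domains, and mollify $V$ so that $|V_l-V|\le1/l$ on $\Om_l$. Since $V$ is bounded below, the covariance matrices converge by dominated convergence.

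Let $0<\lambda<\limsup_l\mup(\Om_l,V_l)$. Along a subsequence, $\mup(\Om_l,V_l)\ge\lambda$. Let $\om$ be admissible in \eqref{def:mu}, and write $\om=\om'+\om''$, with $\om'$ closed and $\om''$ orthogonal to closed forms in $L^2(m)$. Proposition \ref{p:hodge}(iv) gives forms $\psi_l$ and $\gamma_l$ on $\Om_l$ such that $d\psi_l=\om'$, $d\gamma_l=d\om$ and
$$\lambda\int_{\Om_l}|\psi_l|^2dm\le e^{2/l}\|\om'\|^2,\qquad\lambda\int_{\Om_l}|\gamma_l|^2dm\le e^{2/l}\|d\om\|^2.$$
Extend them by zero and pass to weak limits $\psi$ and $\gamma$ in $L^2(m)$. Then $d\psi=\om'$ and $d\gamma=d\om$ in $\Om$, with $\lambda\|\psi\|^2\le\|\om'\|^2$ and $\lambda\|\gamma\|^2\le\|d\om\|^2$.

From $\|\om'\|^2=(d\psi,\om)=(\psi,\delta\om)$ we get $\lambda\|\om'\|^2\le\|\delta\om\|^2$. Since $\gamma-\om''$ is closed, $\|\om''\|\le\|\gamma\|$, and so $\lambda\|\om''\|^2\le\|d\om\|^2$. Adding the two inequalities gives $\mup(\Om,V)\ge\lambda$.
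\end{proof}

\end{document}
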